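# A Short Proof of the Period Theorem for Enriques Surfaces

Claude

*Autonomous unpublished manuscript*

MSC: 14J28 (11E12, 14C34)

Horikawa [6] and Namikawa [11] classified complex Enriques surfaces by their periods, and Allcock ([1], thm. 2) put the result into a particularly convenient form. The isomorphism classes correspond to the points of $(\mathcal D-H)/\Gamma$, where $\Gamma$ is the isometry group of the odd unimodular lattice $I_{2,10}$, $\mathcal D$ is its period domain, and $H$ is cut out by its vectors of norm $-1$. That statement comes at the end of a chain. One first identifies the classical period lattice $N$, using a uniqueness theorem for lattice embeddings, then proves the Torelli theorem for $N$, and finally converts $N$ into $I_{2,10}$.

In this note we shorten the proof by making the conversion first. It can be done without knowing what $N$ is, and it then identifies $N$ at no extra cost. Like the earlier proofs, ours assumes the period theory of K3 surfaces. It assumes nothing about the periods of Enriques surfaces, and it needs neither Nikulin's theorems on lattices [12], nor projective models, nor the classification of fixed curves of involutions. The uniqueness theorem for embeddings comes out at the end as a corollary.

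We begin with notation and the facts we assume. The norm of a vector $x$ is $x^2=x\cdot x$, the dual of a lattice $A$ is $A^*$, and $A(n)$ is $A$ with its form scaled by $n$. An indefinite unimodular lattice is determined by its signature and parity ([14], ch. V). We write $U$ for the even one of signature $(1,1)$ and $E=U\oplus E_8(-1)$ for the even one of signature $(1,9)$. The lattice $I_{2,10}$ is $\mathbb Z^{12}$ with norm $x_1^2+x_2^2-x_3^2-\dots-x_{12}^2$.

A K3 surface $X$ is simply connected and carries a nowhere vanishing holomorphic 2-form $\omega$, unique up to scale. The lattice $H^2(X,\mathbb Z)$ is even and unimodular of signature $(3,19)$, and $\omega^2=0$, $\omega\cdot\bar\omega>0$. A *root* is a norm $-2$ vector of this lattice orthogonal to $\omega$. A *chamber* is a component of the set of real classes of positive norm that are orthogonal to $\omega$ but to no root. Let $W$ be the group generated by $-1$ and the reflections in the roots; it preserves $\mathbb C\omega$. We use three standard results ([7], chs. 7, 8 and 15).

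(*i*) The Kähler cone is a chamber, and $W$ permutes the chambers simply transitively.

(*ii*) If $X'$ is another K3 surface, an isometry $H^2(X',\mathbb Z)\to H^2(X,\mathbb Z)$ carrying $\mathbb C\omega'$ to $\mathbb C\omega$ and Kähler cone to Kähler cone is induced by a unique isomorphism $X\to X'$.

(*iii*) If $L$ is even and unimodular of signature $(3,19)$, and $v\in L\otimes\mathbb C$ satisfies $v^2=0$ and $v\cdot\bar v>0$, then there are a K3 surface $X$ and an isometry $L\to H^2(X,\mathbb Z)$ carrying $\mathbb Cv$ to $\mathbb C\omega$.

We also use Rokhlin's theorem [13]: a closed, oriented, simply connected smooth 4-manifold with even intersection form has signature divisible by 16.

The Enriques surfaces are the quotients $S=X/\iota$ of K3 surfaces by fixed-point-free holomorphic involutions. One has $\iota^*\omega=-\omega$, and $H^2(S,\mathbb Z)$ modulo torsion is isometric to $E$ ([3], ch. VIII). The $\iota$-invariant integral classes on $X$ are orthogonal to $\omega$, so they are the classes of invariant line bundles, and these descend to $S$. Since pullback doubles inner products, the fixed lattice $M$ of $\iota^*$ in $L=H^2(X,\mathbb Z)$ is isometric to $E(2)$.

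Accordingly, an *Enriques pair* $(L,M)$ will mean an even unimodular lattice $L$ of signature $(3,19)$ together with a primitive sublattice $M\cong E(2)$. We always write $N$ for $M^\perp$, which has signature $(2,10)$. Because $L$ is unimodular, orthogonal projection gives the usual gluing isomorphisms

$$M^*/M\;\cong\; L/(M\oplus N)\;\cong\; N^*/N,$$

and $L$ consists of the sums $m+n$ with $m\in M^*$ and $n\in N^*$ in corresponding classes. For such a sum, $m^2+n^2$ is even. Now $M^*=\frac12M$, so $M^*/M$ is a copy of $E/2E$, on which the norm modulo 2 is the quadratic form $q(e)=e^2/2 \bmod 2$. Therefore

$$2N^*\subseteq N,\qquad [N^*:N]=2^{10},\qquad\text{all norms in }N^*\text{ are integers},\tag{1}$$

and the gluing preserves norms modulo 2.

**Lemma 1.** *For any Enriques pair, the vectors of odd norm in $2^{-1/2}N$ span a lattice $\hat N\cong I_{2,10}$, and $2^{-1/2}N$ is the dual of the even sublattice of $\hat N$.*

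*Proof:* Put $B=2^{-1/2}N$ and $A=B^*=2^{1/2}N^*$. The norms in $B$ are integers because $N$ is even. By (1), the norms in $A$ are even, $2B\subseteq A\subseteq B$, and $[B:A]=[N:2N^*]=2^{12}/2^{10}=4$. So $A$ is an even lattice of determinant 4.

Since $B\not\subseteq B^*$, the lattice $B$ is not integral, so its norms cannot all be even. Choose $v\in B=A^*$ of odd norm. Then $P=A+\mathbb Zv$ is integral and odd and contains $A$ with index 2. Hence $P$ is unimodular, so $P\cong I_{2,10}$, and $A$ is its even sublattice. In the standard coordinates $A$ is the set of integer vectors with even sum, so

$$B=\mathbb Z^{12}\cup(\mathbb Z+\tfrac12)^{12}.$$

Every element of $\mathbb Z+\frac12$ has square $\equiv\frac14 \pmod 2$. So every vector of $(\mathbb Z+\frac12)^{12}$ has norm $\equiv(2-10)/4\equiv0\pmod 2$. Thus the odd vectors of $B$ all lie in $P$. They include its standard basis, so they span it. ∎

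The lemma describes each of $N$ and $\hat N$ intrinsically in terms of the other. So for any two Enriques pairs, the isometries $N'\to N$ and the isometries $\hat N'\to\hat N$ are the same real linear maps. Such maps exist, since both $\hat N'$ and $\hat N$ are copies of $I_{2,10}$. Also, the norm $-2$ vectors of $N$ are exactly $2^{1/2}$ times the norm $-1$ vectors of $\hat N$.

Passing to a rescaled dual and then to an odd overlattice is the device of [1], lemma 1, where it is described as known to experts; see also Kondō [9]. Half-integer coordinates for $2^{-1/2}N$ appear in Koca and Sertöz [8]. These papers start from an explicit decomposition of $N$. Our observation is that (1) is enough.

**Lemma 2.** *Every isometry of $(E/2E,q)$ lifts to an isometry of $E$.*

*Proof:* Write $V=E/2E$. The bilinear form of $q$ is $x\cdot y \bmod 2$, which is alternating and nondegenerate. Each $u\in V$ with $q(u)=1$ defines an isometry $t_u(y)=y+(y\cdot u)u$, called a transvection.

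First we lift $t_u$. Write vectors of $U\oplus E_8(-1)$ as $(a,b,z)$, with norm $2ab+z^2$, and choose a representative of $u$ with $a=1$ or $2$. Its norm is $\pm2$ modulo 8, and adding 2 to $b$ raises the norm by 4 or 8. So $u$ has a representative of norm $\pm2$. The reflection in this vector preserves $E$ and reduces to $t_u$.

It remains to write an isometry $g\ne1$ of $V$ as a product of transvections. Let $F$ be its fixed space and $R=(g+1)V$, so that $F=R^\perp$. It suffices to find a product $s$ of transvections that fixes $F$ pointwise and agrees with $g$ at some $x\notin F$. For then $s^{-1}g$ has a larger fixed space, and we finish by induction.

For any $x$, the vector $u=gx+x\in R$ satisfies $q(u)=x\cdot gx=x\cdot u$. If this is 1 for some $x$, take $s=t_u$. Otherwise $q$, and hence the bilinear form, vanishes on $R$. Take any $x\notin F$ and put $u=gx+x$, so that $x\cdot u=0$. Choose $v\in R$ with $x\cdot v=1$. The space $\{u,v\}^\perp$ has more than half the dimension of $V$, so it contains a vector $c$ with $q(c)=1$. The vectors $c$, $c+u$, $c+v$, $c+u+v$ are mutually orthogonal and have $q=1$, and the product of their transvections is

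$$s(y)=y+(y\cdot v)u+(y\cdot u)v.$$

This fixes $F$ pointwise and sends $x$ to $gx$. ∎

Lemma 2 is classical (see Barth and Peters [4]), and generation by transvections is a theorem of Dieudonné [5]. We have included the whole argument so that no arithmetic is left to a citation. Allowing reflections of both signs avoids any count of the roots of $E_8$.

**Lemma 3.** *For any two Enriques pairs, every isometry $f:N'\to N$ extends to an isometry $L'\to L$.*

*Proof:* Through the gluing isomorphisms, $f$ induces an isomorphism $M'^*/M'\to M^*/M$ that preserves norms modulo 2. By lemma 2 this is induced by an isometry $g:M'\to M$. Then $g\oplus f$ respects the gluings, so it carries $L'$ onto $L$. ∎

To define the period map we fix one Enriques pair. Let $L_0=E\oplus E\oplus U$, with the involution $\tau(x,y,u)=(y,x,-u)$. Its fixed lattice is $M_0=\{(x,x,0)\}\cong E(2)$, whose orthogonal complement is

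$$K=\{(x,-x,u)\}\cong E_8(-2)\oplus U(2)\oplus U.$$

Lemma 1 provides $\hat K\cong I_{2,10}$. This is the lattice of the same name in [1], being an odd unimodular lattice containing $(2^{-1/2}K)^*$. Put $\Gamma=\operatorname{Aut}\hat K$ and

$$\mathcal D=\{[v]\in P(\hat K\otimes\mathbb C): v^2=0,\ v\cdot\bar v>0\}.$$

Let $H$ be the set of points of $\mathcal D$ orthogonal to some norm $-1$ vector of $\hat K$.

For an Enriques surface $S=X/\iota$ we have $\omega\in N\otimes\mathbb C=\hat N\otimes\mathbb C$. Any isometry $\hat N\to\hat K$ carries $[\omega]$ to a point of $\mathcal D$. Its image in $\mathcal D/\Gamma$ depends only on the isomorphism class of $S$, and is called the period of $S$. Since the isometries $\hat N\to\hat K$ are just the isometries $N\to K$, this is the usual period map.

**Theorem 4.** *The period map is a bijection from the set of isomorphism classes of complex Enriques surfaces onto $(\mathcal D-H)/\Gamma$.*

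*Proof:* First we show that periods avoid $H$. The Kähler cone $C$ of $X$ is convex and $\iota^*$-invariant, so it contains an invariant class. This class is orthogonal to $N$, so by (*i*) no root lies in $N$. By lemma 1, no norm $-1$ vector of $\hat N$ is orthogonal to $\omega$.

Next suppose that $S=X/\iota$ and $S'=X'/\iota'$ have the same period. Then some isometry $\hat N'\to\hat N$ carries $\mathbb C\omega'$ to $\mathbb C\omega$. By lemmas 1 and 3 it extends to an isometry $\phi:L'\to L$. This carries $N'$ to $N$ and $M'$ to $M$, so $\phi\iota'^*=\iota^*\phi$. The image of the Kähler cone $C'$ of $X'$ is a chamber, so there is a unique $w\in W$ with $w\phi C'=C$. But $\iota^*w\iota^*$ also lies in $W$, and

$$\iota^*w\iota^*\phi\, C'=\iota^*w\phi\,\iota'^*C'=\iota^*C=C.$$

So $w$ commutes with $\iota^*$. By (*ii*), $w\phi=f^*$ for an isomorphism $f:X\to X'$. The isomorphisms $f\iota$ and $\iota'f$ induce the same map on $H^2$, so they are equal. Thus $f$ descends to an isomorphism $S\to S'$.

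Finally, take $[v]\in\mathcal D-H$. Use (*iii*) to identify $L_0$ with $H^2(X,\mathbb Z)$ for some K3 surface $X$, with $\mathbb Cv=\mathbb C\omega$. By lemma 1 no root lies in $K=M_0^\perp$, so each root is orthogonal to only a hyperplane of $M_0\otimes\mathbb R$. Countably many hyperplanes cannot cover the nonempty open set of positive-norm vectors, so some $h\in M_0\otimes\mathbb R$ lies in a chamber. After changing the identification by an element of $W$, we may suppose that $h$ is a Kähler class. Now $\tau$ negates $\omega$ and fixes $h$, so it preserves the Kähler cone. By (*ii*), $\tau=\iota^*$ for an automorphism $\iota$ of $X$, and $\iota^2=1$ by uniqueness. If $\iota$ acts freely, then $X/\iota$ is an Enriques surface with period $[v]$ and we are done.

So suppose that $\iota$ has a fixed point. Near each fixed point it is linear in suitable coordinates, with determinant $-1$ because it negates $\omega$. Thus it has the form $(z_1,z_2)\mapsto(z_1,-z_2)$, and $Y=X/\iota$ is a compact complex manifold. A loop in $Y$ based at the image of a fixed point may be deformed to avoid the branch curve except at its ends. It then lifts to a path in $X$ with both ends at that fixed point. Since $X$ is simply connected, so is $Y$.

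Pullback identifies $H^2(Y,\mathbb Q)$ with $M_0\otimes\mathbb Q$, doubles inner products, and sends integral classes into $M_0$. Since $M_0\cong E(2)$ has signature $(1,9)$ and all its norms are divisible by 4, the intersection form of $Y$ is even, with signature $1-9=-8$. This contradicts Rokhlin's theorem. ∎

Theorem 4 is theorem 2 of [1], where it is deduced from Namikawa's theorem 1.14 in [11]. The reduction to (*i*)–(*iii*) follows the classical plan, for which see [11], [3], ch. VIII, or [10], ch. 9. Rokhlin's theorem is a familiar tool for studying involutions of K3 surfaces (a recent instance is [2]), and we claim no priority for using it to exclude fixed points.

We end with the embedding theorem on which the earlier proofs rest.

**Corollary 5.** *Every Enriques pair $(L,M)$ is isomorphic to $(L_0,M_0)$. In particular $N\cong E(2)\oplus U$. Moreover, every isometry of $M$ or of $N$ extends to $L$.*

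*Proof:* Lemma 1 gives an isometry $N\to K$, which lemma 3 extends to an isomorphism of pairs. Isometries of $N$ extend by lemma 3. An isometry $g$ of $M_0\cong E(2)$ extends as $(x,y,u)\mapsto(gx,gy,u)$. ∎

Horikawa ([6], I, thm. 1.5) obtained the uniqueness of the pair geometrically, and Namikawa ([11], thm. 1.4) derived the full statement from Nikulin's work [12]. The closest argument to ours is Allcock's elementary one ([1], thm. 6). It identifies $N$ by embedding it in the even unimodular lattice of signature $(2,10)$, using transitivity on the 5-dimensional isotropic subspaces of that lattice modulo 2, and lifting isometries from this quotient. It also needs lemma 2, whose proof is omitted there, and the passage to $I_{2,10}$ remains a separate step. Here lemma 1 replaces both the identification of $N$ and that separate step.

*Notes:* The signature enters lemma 1 only through the indefiniteness of $N$ and the congruence $2-10\equiv0\pmod 8$. The congruence is what makes $\hat N$ canonical, since it forces the odd vectors of $2^{-1/2}N$ into a single unimodular lattice.
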